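\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\tOrd}{\widetilde{\mathcal{O}}}
\newcommand{\Ntot}{N_{\mathrm{tot}}}
\newcommand{\Num}{\mathsf{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bt}{\boldsymbol{\theta}}
\newcommand{\ba}{\boldsymbol{\alpha}}

\title{Training density quantum neural networks with cube-root overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
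\noindent\textbf{Density quantum neural networks are mixtures of trainable circuits. Their gradients are known to be cheap when the components are few and have a commuting structure. For an unstructured component with $N$ parameters, the best known gradient methods with efficient classical processing cost about $\sqrt N$ times as much as evaluating the model. We reduce this overhead to $\tOrd((nN)^{1/3})$ on $n$ qubits at fixed accuracy, counting all quantum and classical operations. The components are arbitrary and may share parameters, and their number enters only through logarithms. Even for a single circuit, this improves on the square root whenever $N\gg n^2$. We also prove that the exponent $1/3$ is optimal for algorithms which use the fixed gates as black boxes. There are circuits of $\Ord(N)$ gates on $\Ord(\log N)$ qubits whose gradient requires $\Omega(N^{4/3})$ gate calls, however much quantum memory is available.}
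\end{abstract}

\section*{Introduction}

Large neural networks can be trained because their gradients are cheap. Backpropagation~\cite{rumelhart} stores the intermediate values of one forward pass and reuses them for every partial derivative. The full gradient then costs a constant multiple of one evaluation, whatever the number of parameters.

A quantum neural network (QNN) cannot reuse its intermediate states so freely, since reading them disturbs them. The parameter-shift rule~\cite{mitarai,schuld} reuses nothing, and has overhead of order $N$ for $N$ parameters. One response is to design models around the difficulty. Bowles, Wierichs and Park~\cite{bowles} did so with commuting generators. Coyle \emph{et al.}~\cite{coyle} then introduced \emph{density} QNNs, which mix $K$ circuits, and bounded the gradient cost of the mixture by the sum of the costs of its components. That bound is small when there are few components and each has few commuting blocks, but it is of order $KN$ in general. The other response is to look for a better algorithm for general circuits. Here the overhead has stayed at $\sqrt N$~\cite{gilyen,huggins,sinha,copw}, unless one accepts classical processing exponential in the number of qubits~\cite{abbas}. Abbas \emph{et al.}~\cite{abbas} left open whether quantum memory allows backpropagation scaling in all resources.

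In this work we give an algorithm with overhead $\tOrd((nN)^{1/3})$ for arbitrary density QNNs, and we show that no black-box algorithm has a smaller exponent of $N$. We first fix the model and the cost measure, and compare with earlier methods. We then state the algorithmic result and its consequence for layered circuits, followed by the lower bound and the limitations of both. The Methods describe the subroutines, and the Supplementary Material contains the proofs.

\section*{Results}

\subsection*{Density quantum neural networks}

A density QNN~\cite{coyle} applies the sub-unitary $U_k$ with probability $\alpha_k$ to an $n$-qubit data state $\rho(\bx)$, and measures an observable $\mathcal H$. Its loss is
\begin{equation}\label{eq:loss}
\mathcal L(\bt,\ba,\bx)=\sum_{k=1}^K\alpha_kf_k,\qquad
f_k=\Tr\big(\mathcal H\,U_k(\bt)\rho(\bx)U_k^\dagger(\bt)\big).
\end{equation}
We allow each sub-unitary to be any circuit of the form
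\begin{equation}\label{eq:circuit}
U=W_{N+1}\,e^{-i\theta_NP_N/2}W_N\cdots e^{-i\theta_1P_1/2}W_1
\end{equation}
with at most $N$ rotations. The $P_j$ are Pauli strings. The $W_j$ are fixed circuits, which may depend on $\bx$ as in data reuploading. No commutation relations are assumed.

There are $\Ntot\le KN$ parameters in total. A parameter may occur in any number of sub-unitaries, at most once in each. A bounded number of occurrences, as in a reconfigurable beam splitter gate, is handled by adding the corresponding derivatives. We take $\mathcal H$ to be a Hermitian unitary, or a convex combination of Hermitian unitaries such as $\frac1n\sum_iZ_i$. The data state may be mixed and unknown, since we only need copies of it.

The \emph{cost} of a procedure counts one- and two-qubit gates, measurements and classical arithmetic operations. Let $S\ge N+n$ bound the cost of one shot, which consists of sampling $k$, preparing $\rho(\bx)$, running $U_k$ and applying a controlled term of $\mathcal H$. Estimating $\mathcal L$ to accuracy $\eps$ by sampling then costs $\Ord(S/\eps^2)$. We measure gradient error in the maximum norm, following Ref.~\cite{abbas}.

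\begin{definition}[Gradient overhead]
An $(\eps,\delta)$-gradient is an estimate $\hat g$, given as a list of its nonzero entries, with $\|\hat g-\nabla_{\bt}\mathcal L\|_\infty\le\eps$ except with probability $\delta$. The overhead of a gradient algorithm is its cost divided by $S/\eps^2$.
\end{definition}

Backpropagation scaling~\cite{abbas,bowles} requires the overhead to be logarithmic in the number of parameters. Throughout, $\tOrd$ hides polynomial factors in $\log(\Ntot S/\eps\delta)$.

\subsection*{Connection to other gradient methods}

Table~\ref{tab:compare} summarises the comparison. The result we improve is Proposition~1 of Ref.~\cite{coyle}, with its two corollaries. For independent parameters it uses $\sum_kT_k$ circuits, where $T_k$ circuits suffice for sub-unitary $k$. Without further structure the parameter-shift rule gives $T_k=2N$. Later architectures with cheap gradients, such as those of Refs.~\cite{kerenidis,hopf}, also rely on special structure.

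For general circuits, coherent gradient estimation runs the circuit $\tOrd(\sqrt N/\eps)$ times~\cite{gilyen,huggins}. Weak measurement of the derivatives on a shared pool of $\tOrd(\sqrt N/\eps^2)$ copies gives the same dependence on $N$~\cite{sinha,copw}. Abbas \emph{et al.}~\cite{abbas} use only $\tOrd(nN/\eps^4)$ quantum operations, but maintain a hypothesis state at classical cost $N2^{\tOrd(n)}$.

Recent work on shadow tomography has reduced the number of \emph{copies} to a polylogarithm in $N$, independently of the dimension~\cite{jeronimo,grewal}. Li~\cite{li} achieves this in polynomial time and applies it to gradients. The main theorem of Ref.~\cite{li} leaves that polynomial unspecified, and each copy may pass through the circuit many times. To our knowledge, no earlier method for general circuits has total overhead $\mathrm{poly}(n)N^c$ with $c<1/2$.

Finally, the lower bounds of Refs.~\cite{gilyen,huggins} treat the whole function or state preparation as a single oracle, while the impossibility result of Ref.~\cite{abbas} concerns single-copy measurements of unknown inputs. They do not cover an algorithm which has quantum memory and can stop and reverse the circuit at any gate.

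\begin{table}[t]
\centering\small
\begin{tabular}{lll}
\toprule
\textbf{Method}&\textbf{Models}&\textbf{Overhead}\\
\midrule
Ref.~\cite{coyle}, Corollary 1&arbitrary sub-unitaries&$KN$\\
Ref.~\cite{coyle}, Corollary 2&$D$ commuting blocks each&$KD$\\
Refs.~\cite{gilyen,huggins,sinha,copw}&one arbitrary circuit&$\sqrt N$\\
Ref.~\cite{abbas}&one arbitrary circuit&$n$ quantum, $2^{\tOrd(n)}$ classical\\
Ref.~\cite{li}&one arbitrary circuit&polynomial (polylogarithmic in copies)\\
\midrule
Theorem~\ref{thm:upper}&arbitrary sub-unitaries, any $K$&$(nN)^{1/3}$\\
Theorem~\ref{thm:lower}&black-box gates, $n=\Ord(\log N)$&at least $N^{1/3}$\\
\bottomrule
\end{tabular}
\caption{\textbf{Summary of gradient overheads.} Accuracy and confidence are fixed. Constants and logarithmic factors are suppressed.}
\label{tab:compare}
\end{table}

\subsection*{Gradient extraction for arbitrary density QNNs}

\begin{theorem}[Cube-root gradient scaling]\label{thm:upper}
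For every density QNN of the form (\ref{eq:loss})--(\ref{eq:circuit}) and all $\eps,\delta\in(0,1)$, an $(\eps,\delta)$-gradient can be computed at cost
\[
\tOrd\left(\frac{S}{\eps^2}\Big(\frac{nN}{\eps^2}\Big)^{1/3}\right).
\]
The algorithm uses the fixed gates $W_j$ only by applying them and their inverses.
\end{theorem}

The proof is in Supp.~Mat.~\ref{app:upper}. For a circuit with $S=\Ord(N)$ at fixed accuracy, the total cost falls from $N^{3/2}$ to $n^{1/3}N^{4/3}$. We describe the algorithm here for one sub-unitary, ignoring accuracy and logarithms. Cut the circuit into $B=N/L$ segments of $L$ parameters.

\begin{enumerate}
\item \textbf{Anchors.} In each segment, choose $\sqrt{nL}$ random parameters and estimate their derivatives by gentle measurement.
\item \textbf{Protected readout.} For each segment, prepare a few copies of a state which encodes the gradient. Pass each copy back and forth through that segment $\sqrt{nL}$ times, coupling it weakly to one counter per parameter. A Hamiltonian built from the anchors limits the disturbance. This gives all but $\sqrt{nL}$ derivatives of the segment correctly.
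\item \textbf{Sparse correction.} Find and repair the wrong entries by gentle threshold tests along the whole circuit.
\end{enumerate}

In the second stage the preparations contribute overhead $B$. The passes contribute $\sqrt{nL}$, because each covers only its own segment. The first and third stages each deal with $B\sqrt{nL}$ entries, and their overhead is the square root of this number. All these terms equal $(nN)^{1/3}$ when $L=(N^2/n)^{1/3}$.

The mixture coefficients are easier to train. If $\ba=\mathrm{softmax}(\boldsymbol a)$, then $\partial\mathcal L/\partial a_k=\alpha_k(f_k-\mathcal L)$. This is the mean of $\mathbf 1[k_1=k](o_1-o_2)$ over two independent shots with indices $k_1,k_2$ and outcomes $o_1,o_2$. Hence $\Ord(\eps^{-2}\log(2K/\delta))$ shots give all $K$ of these derivatives.

\subsubsection*{Layered and hardware efficient networks}

Call a run of consecutive rotations a \emph{layer} if their generators commute and no fixed gates lie between them. Shallow circuits are best measured layer by layer, as in Ref.~\cite{bowles}, and the two methods combine as follows.

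\begin{corollary}[Gradient scaling for layered density QNNs]\label{cor:layers}
If every sub-unitary has at most $D$ layers, the overhead at fixed accuracy is $\tOrd(\min\{D,(nN)^{1/3}\})$, for any $K$ and any sharing of parameters between sub-unitaries.
\end{corollary}

\begin{proof}
The second bound is Theorem~\ref{thm:upper}. For the first, the observables in equation~(\ref{eq:obs}) commute within a layer. Sample $k\sim\ba$ and measure each layer on its own copy. The outcomes form a vector in $[-1,1]^{\Ntot}$ with mean $\nabla_{\bt}\mathcal L$, and Hoeffding's inequality applies.
\end{proof}

Consider a mixture of $K$ hardware efficient circuits of depth $D$, so that $N=nD$. Ref.~\cite{coyle} either uses $2nDK$ gradient circuits, or replaces the deep circuits by a mixture of single layers, which changes the model. Corollary~\ref{cor:layers} differentiates the deep model itself with overhead $\tOrd(\min\{D,n^{2/3}D^{1/3}\})$. The three quantities $D$, $\sqrt N$ and $(nN)^{1/3}$ coincide at $D=n$, and the last is the smallest at every greater depth.

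\subsection*{Optimality of the cube root}

We now ask whether a better general method exists. In the \emph{black-box model}, the algorithm knows the layout, the rotations, the input and the observable, and accesses the fixed gates through calls. One call applies one fixed gate, its inverse or the identity, and this choice may be made in superposition. All other computation and all memory are free.

\begin{theorem}[Black-box lower bound]\label{thm:lower}
Let $N=B^3$ for a sufficiently large integer $B$. There is a layout on $\Ord(\log N)$ qubits with $N$ two-qubit rotations, at most $4N$ fixed gates, a known product input and a single-qubit Pauli observable, for which the following holds. Suppose that for every choice of the fixed gates an algorithm outputs a $(\frac15,\frac13)$-gradient at $\bt=0$ using at most $Q$ calls. Then $Q\ge N^{4/3}/60$.
\end{theorem}

We prove this in Supp.~Mat.~\ref{app:lower}. The hard circuit has $B$ stages of $L=B^2$ parameters. It creates a hidden state using $N$ gates, and moves it between neighbouring stages using $L$ gates. Informally, there are two ways to learn the derivatives of a stage. The algorithm can leave a copy of the state there, which costs $N$ calls to replace. Alternatively it can recover the state by moving it in and out about $\sqrt L$ times, which costs $L^{3/2}=N$ calls. The proof shows that every strategy pays $\Omega(N)$ per stage on average.

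Evaluating this model takes $\Ord(N)$ calls. Together, the two theorems show that the black-box complexity of the gradient is $N^{4/3}$ up to logarithmic factors, for polylogarithmic widths $n\ge C\log N$ with $C$ a suitable constant. In particular, general backpropagation scaling is impossible in this model. This is consistent with Ref.~\cite{abbas}, whose classical simulation needs the matrices of the gates.

\subsection*{Drawbacks and limitations}

Theorem~\ref{thm:upper} is an asymptotic result for fault-tolerant devices. At fixed accuracy it holds $\tOrd((nN)^{1/3})$ copies at once and uses up to about $N^{2/3}$ counters. It therefore does not meet the memory condition in the definition of backpropagation scaling. Its output is accurate with high probability but, unlike that of Ref.~\cite{coyle}, need not be unbiased. It improves on the copy-based square-root methods when $N\gg n^2/\eps^4$. It improves on coherent gradient estimation, which needs an invertible data loader, when $N\gg n^2/\eps^{10}$.

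The accuracy is absolute, so the result does not address barren plateaus. For the same reason, removing the factor $K$ is the elementary part of the theorem: a parameter confined to sub-unitary $k$ has derivative at most $\alpha_k$ in magnitude.

The fixed gates in Theorem~\ref{thm:lower} act on $\Ord(\log N)$ qubits, and the theorem does not constrain algorithms which exploit gate descriptions. We do not know whether the dependence of Theorem~\ref{thm:upper} on $n$ or $\eps$ is optimal.

\section*{Discussion}

Intermediate quantum states can be reused well enough to beat the square-root overhead, with no classical simulation and no restriction on the ansatz. Black-box reuse stops at the cube root. This supports the approach of Refs.~\cite{coyle,bowles}, since logarithmic overhead requires some knowledge of the gates, such as their commutation relations. The main remaining questions are whether the factor $n^{1/3}$ can be removed, and whether the lower bound extends to explicitly described circuits under a cryptographic assumption.

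\section*{Methods}

\subsection*{Gradients as expectation values}

We use the standard Hadamard-test form of the gradient~\cite{abbas,bowles}. Fix one sub-unitary $U$ with output $f$, and let $U_{\le j}$ be its prefix ending with rotation $j$. Put $\tilde P_j=U_{\le j}^\dagger P_jU_{\le j}$ and $\tilde{\mathcal H}=U^\dagger\mathcal HU$. In dimension $d=2^{n+1}$, define
\begin{equation}\label{eq:obs}
\omega=\frac12\sum_{a,b\in\{0,1\}}\ket a\bra b\otimes\tilde{\mathcal H}^a\rho(\bx)\tilde{\mathcal H}^b,
\qquad O_j=-Y\otimes\tilde P_j .
\end{equation}
Each $O_j$ is a Hermitian unitary. Since $\partial_jU=-\frac i2U\tilde P_j$,
\[
\mu_j:=\Tr(O_j\omega)=\tfrac i2\Tr\big(\rho(\bx)[\tilde P_j,\tilde{\mathcal H}]\big)=\partial_jf .
\]
A copy of $\omega$ costs $\Ord(S)$: start from $\ket+\bra+\otimes\rho(\bx)$ and apply $U$, controlled-$\mathcal H$ and $U^\dagger$. If $\mathcal H$ is a convex combination, we sample a term for each copy and let $\omega$ be the average state.

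For an interval $I$ of indices, let $S_I\ge|I|$ be the cost of the corresponding part of the circuit. Moving a copy to the start of $I$ costs $\Ord(S)$. Running the gates of $I$ then presents each $O_j$, $j\in I$, in turn as the Pauli string $-Y\otimes P_j$, and running them backwards returns to the start. We call this a \emph{sweep}. A sweep couples each $O_j$ to ancillas in increasing order of $j$, at cost $\Ord(S_I)$ plus the cost of the ancilla operations.

In particular, one sweep implements $\mathrm{SELECT}=\sum_{j\in I}\ket j\bra j\otimes O_j$. Let $F=\sum_{j\in I}h_jO_j$ with $h$ real and $\|h\|_1\le1$. The Taylor series method~\cite{berry} implements $e^{-iF/2}$ to error $\xi$ with $\Ord(\log(1/\xi))$ uses of controlled SELECT and $\tOrd(|I|\log(1/\xi))$ further gates. Its cost is therefore $\tOrd(S_I\log(1/\xi))$.

\subsection*{Protected readout}

Label the observables of a segment $O_1,\dots,O_L$. Give each one an integer counter in the state
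\[
\ket{\chi_T}=T^{-1/2}\sum_{x=-T}^{T}\cos\Big(\frac{\pi x}{2T}\Big)\ket x .
\]
Take one copy of $\omega$ and repeat the following $T$ times: for $j=1,\dots,L$, coherently add the eigenvalue $\pm1$ of $O_j$ to counter $j$, and then apply $e^{-iF/2}$. Finally, measure the counters and divide by $T$, obtaining $y\in[-2,2]^L$. Each counter needs $\Ord(\log T)$ qubits and $\Ord(T)$ gates to prepare, so the cost is $\tOrd(S+TS_I)$.

\begin{lemma}[Protected readout]\label{lem:protect}
Let $T\ge\sqrt{L\ln(2d)}$ and $\kappa=4\sqrt{L\ln(2d)}/T$. For every $h$ with $\|h\|_1\le1$ there is a state $\sigma_h$ on $\mathbb C^d$ such that
\[
|\E y_j-\Tr(O_j\sigma_h)|\le2\kappa\quad\text{for all }j,
\qquad |h\cdot(\E y-\mu)|\le18\kappa .
\]
\end{lemma}

Individual readings may be badly biased, but the bias is small in one direction of our choice. We choose successive directions by multiplicative weights, so that the biases cancel on the anchors.

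Protecting a state during weak measurement goes back to Aharonov and Vaidman~\cite{aharonov}. The idea of protecting one expectation value by energy conservation, and choosing it by online learning in the manner of Blackwell~\cite{blackwell}, appears in Li's work~\cite{li}, which also uses counters as probes. The field used there can have norm nearly linear in the length of the list. Simulating it directly would take about $L$ sweeps, and an overhead $N/L+L$ only reproduces $\sqrt N$. What matters in Lemma~\ref{lem:protect} is that about $\sqrt{nL}$ sweeps suffice.

\subsection*{Anchors}

Agreement on random anchors implies agreement on most other indices. This is a form of Aaronson's learning theorem for quantum states~\cite{aaronson}, which we prove using the mistake bound of Ref.~\cite{achkn}.

\begin{lemma}[Generalisation from anchors]\label{lem:anchors}
Let $r\ge0$ and $\Delta,\beta\in(0,1)$, and let $A$ consist of $v$ independent uniform draws from $\{1,\dots,L\}$. With probability at least $1-\beta$ the following holds for all states $\sigma$ on $\mathbb C^d$ simultaneously. If $|\Tr(O_j\sigma)-\mu_j|\le r$ for all $j\in A$, then $|\Tr(O_j\sigma)-\mu_j|>r+2\Delta$ for at most
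\[
b=\frac Lv\Big(\frac{2\ln d\,\ln(2L+1)}{\Delta^2}+\ln\frac1\beta\Big)
\]
indices $j$.
\end{lemma}

The lemma is used only in the analysis, and the algorithm never stores a density matrix. Fitting a random sample and then repairing the few violations is a pattern familiar from Clarkson's algorithm for linear programming~\cite{clarkson}.

\subsection*{Sparse correction}

The last subroutine adapts the logistic tests, compact noise and excitation counting of Chen, O'Donnell, Pelecanos and Wright~\cite{copw}. The technique is theirs. We include a proof because we need it for a fixed list of guesses, with a bound on the cost.

\begin{lemma}[Sparse correction]\label{lem:sparse}
Let $\Delta,\beta\in(0,1)$. Suppose we are given $J\subseteq\{1,\dots,N\}$, guesses $(a_j)_{j\in J}$ and a number $s$, such that $|a_j-\mu_j|>\Delta$ for at most $s$ indices in $J$. Then all $\mu_j$ with $j\in J$ can be estimated to within $5\Delta$, except with probability $\beta$, at cost $\tOrd(S\sqrt{s+1}\,\Delta^{-2}\log(2/\beta))$.
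\end{lemma}

\section*{Data and code availability}
This work is theoretical. No data or code were produced.

\appendix
\part*{Supplementary Material}

\section{Proofs of the subroutines}

\subsection{Proof of Lemma~\ref{lem:protect}}

\begin{proof}
The counters never leave $[-2T,2T]$, so we may treat each as a copy of $\ell^2(\mathbb Z)$. In the Fourier basis of counter $j$, adding $O_j$ acts on the data as $e^{-ip_jO_j}$, with $p_j\in[-\pi,\pi]$. All operations before the final measurement are diagonal in $p=(p_1,\dots,p_L)$. The reduced state of the data is therefore an average over independent variables $p_j$, drawn from the Fourier distribution of $\chi_T$. This distribution is symmetric because $\chi_T$ is real, and
\begin{equation}\label{eq:overlap}
\E\cos p_j=\sum_x\chi_T(x)\chi_T(x+1)=\cos\frac\pi{2T}.
\end{equation}
Hence $\E(1-\cos p_j)\le\pi^2/8T^2$ and $\E\sin^2p_j\le\pi^2/4T^2$.

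\emph{One sweep is close to the identity.} Let $V_j=e^{-ip_jO_j}\cdots e^{-ip_1O_1}$ and $V_0=\Id$. Telescoping gives
\[
V_j-\Id=\sum_{l\le j}(\cos p_l-1)V_{l-1}-iZ_j,\qquad Z_j=\sum_{l\le j}\sin p_l\,O_lV_{l-1}.
\]
We bound $Z_j$ by the usual matrix martingale argument~\cite{tropp}. Condition on all $|p_l|$, so that the signs are independent and uniform. The Hermitian dilation $\left(\begin{smallmatrix}0&X\\X^\dagger&0\end{smallmatrix}\right)$ of the unitary $X=O_lV_{l-1}$ squares to the identity and depends only on earlier signs. Apply the Golden--Thompson inequality to the dilation of $Z_j$, and average the signs from last to first. For $t>0$ this gives
\[
\E e^{t\|Z_j\|}\le2d\prod_{l\le j}\cosh(t\sin p_l)\le2d\exp\Big(\frac{t^2}2\sum_{l\le j}\sin^2p_l\Big).
\]
By Jensen's inequality and optimisation over $t$, the conditional mean of $\|Z_j\|$ is at most $(2\ln(2d)\sum_l\sin^2p_l)^{1/2}$. Averaging over the $|p_l|$, we obtain for each $j$
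\begin{equation}\label{eq:kappa}
\E\|V_j-\Id\|\le\frac{\pi^2L}{8T^2}+\frac{\pi}{\sqrt2}\frac{\sqrt{L\ln(2d)}}T\le\kappa .
\end{equation}

\emph{The counters record time averages.} Let $G=e^{-iF/2}V_L$ and $\sigma_h=\frac1T\sum_{t=0}^{T-1}\E_p\,G^t\omega G^{-t}$. Counter $j$ starts with mean zero. Each addition increases this mean by the current expectation of $O_j$, and no other operation changes it. Thus
\[
\E y_j=\frac1T\sum_{t=0}^{T-1}\E_p\Tr\big(O_jV_{j-1}G^t\omega G^{-t}V_{j-1}^\dagger\big).
\]
By (\ref{eq:kappa}), this is within $2\kappa$ of $\Tr(O_j\sigma_h)$.

\emph{The field is almost conserved.} Fix $p$ and put $a=\|V_L-\Id\|$. We claim that
\begin{equation}\label{eq:conserve}
\|G^{-t}FG^t-F\|\le16a\qquad\text{for every }t .
\end{equation}
This is trivial if $a>1/4$. Otherwise, both $e^{-iF/2}$ and $G$ lie within $3/4$ of the identity. On this ball the power series of the logarithm is Lipschitz in operator norm, with constant $\sum_{l\ge0}(3/4)^l=4$. Hence $\|F-2i\log G\|\le8a$. Since $\log G$ commutes with $G$, the claim follows.

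Averaging (\ref{eq:conserve}) gives $|\Tr(F\sigma_h)-h\cdot\mu|\le16\kappa$. The first assertion and $\|h\|_1\le1$ give $|h\cdot\E y-\Tr(F\sigma_h)|\le2\kappa$. Together these prove the second assertion.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:anchors}}

\begin{proof}
We first construct a finite cover. Given $\sigma$, start from $\tau=\Id/d$. While some signed observable $O\in\{\pm O_j\}$ has $\Tr(O\sigma)-\Tr(O\tau)>\Delta$, replace $\tau$ by the normalisation of $e^{\ln\tau+\Delta O}$. By the Golden--Thompson inequality and Hoeffding's lemma, the relative entropy $D(\sigma\|\tau)$ changes by
\[
-\Delta\Tr(O\sigma)+\ln\Tr e^{\ln\tau+\Delta O}
\le-\Delta\Tr(O\sigma)+\Delta\Tr(O\tau)+\frac{\Delta^2}2<-\frac{\Delta^2}2 .
\]
It is nonnegative and initially at most $\ln d$, so there are at most $2\ln d/\Delta^2$ steps. The final $\tau$ agrees with $\sigma$ to within $\Delta$ on every $O_j$. It lies in a set $\mathcal C$, independent of $\sigma$, with $\ln|\mathcal C|\le2\ln d\,\ln(2L+1)/\Delta^2$.

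Call $j$ bad for $\tau$ if $|\Tr(O_j\tau)-\mu_j|>r+\Delta$. If $\tau$ has more than $b$ bad indices, then $A$ misses all of them with probability at most $e^{-bv/L}\le\beta/|\mathcal C|$. With probability at least $1-\beta$ this happens for no $\tau\in\mathcal C$. Now let $\sigma$ be $r$-accurate on $A$. Its cover point has no bad index in $A$, and so has at most $b$ in total. At every other index $\sigma$ is $(r+2\Delta)$-accurate.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:sparse}}

\begin{proof}
Put $\lambda=\ln(100N)/\Delta$ and take $m=\lceil50\lambda\sqrt{s+1}/\Delta\rceil$ copies of $\omega$. Let $\bar O_j$ be the average of $O_j$ over the copies. For each $j\in J$ in increasing order, perform the test with Kraus operators $\sqrt{q(\bar O_j)}$ (a \emph{click}) and $\sqrt{1-q(\bar O_j)}$, where
\[
q(x)=\big(1+e^{-\lambda(|x-a_j|-3\Delta)}\big)^{-1}.
\]
If there is no click, output $a_j$. After a click, add the integer $m(\bar O_j+1)/2$ to a counter in state $\ket{\chi_w}$ with $w=\lfloor m\Delta/2\rfloor$. Measure the counter to get $c$, and output $2c/m-1$. This reads $\bar O_j$ with noise of magnitude at most $\Delta$. Each copy is swept once, and each index needs $\tOrd(m)$ ancilla operations, so the cost is $\tOrd(mS)$.

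Say that index $j$ \emph{fails} if its output is more than $5\Delta$ from $\mu_j$, or if it clicks although $|a_j-\mu_j|\le\Delta$. For the analysis, stop at the first failure. The stopped process has at most $s+1$ clicks.

\emph{Excitations control deviations.} Purify $\omega$ to $\ket\phi$. Let $e=\Id-\ket\phi\bra\phi$ and $\Num=\sum_{i=1}^me_i$, where the subscript labels the copy. With $\ket\zeta=(O_j-\mu_j)\ket\phi$, which is orthogonal to $\ket\phi$ and has norm at most one,
\[
O_j-\mu_j=\ket\phi\bra\zeta+\ket\zeta\bra\phi+e(O_j-\mu_j)e .
\]
Summing over copies gives $m(\bar O_j-\mu_j)=X+X^\dagger+X_0$, with the terms in the same order. By Cauchy--Schwarz, $X^\dagger X\preceq m\Num$ and $X_0^2\preceq4m\Num$. Also $XX^\dagger-X^\dagger X\preceq m\Id$. The triangle inequality then yields
\begin{equation}\label{eq:deviation}
(\bar O_j-\mu_j)^2\preceq\frac{16}m(\Num+\Id).
\end{equation}

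\emph{Clicks control excitations.} Consider a measurement with Kraus operators $f_c(\bar O_j)$, where $f_c\ge0$ and $\sum_cf_c^2=1$. Let $\Pi_x$ be the spectral projectors of $\bar O_j$, and put $g(x,x')=1-\sum_cf_c(x)f_c(x')\ge0$. Then
\[
\sum_cf_c(\bar O_j)\,\Num\,f_c(\bar O_j)-\Num=-\sum_{x\ne x'}g(x,x')\,\Pi_x\big(\Num-\tfrac m2\big)\Pi_{x'} .
\]
Each $e_i$ acts on one copy, so only neighbouring eigenvalues, with $|x-x'|=2/m$, contribute. Each $x$ has at most two neighbours, and $\|\Num-m/2\|\le m/2$. It follows that the right side is at most $m\sum_xg^*(x)\Pi_x$, where $g^*(x)$ is the maximum of $g(x,x')$ over neighbours $x'$.

For the test, $g(x,x')=1-\cos(\varphi(x)-\varphi(x'))$ with $\varphi=\arcsin\sqrt q$. Almost everywhere we have $|\varphi'|\le\frac\lambda2\sqrt q$ and $|(\ln q)'|\le\lambda$. Hence
\[
g^*(x)\le\tfrac12(\lambda/m)^2e^{2\lambda/m}q(x)\le(\lambda/m)^2q(x).
\]
For the reading after a click, (\ref{eq:overlap}) and $w\ge m\Delta/3$ give $g^*\le\pi^2/8w^2\le12/(m\Delta)^2\le(\lambda/m)^2$. Each index thus raises the mean of $\Num$ by at most $2\lambda^2/m$ times its click probability. The mean starts at zero, so it is at most $2\lambda^2(s+1)/m$ at the end of the stopped process.

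\emph{Failure probability.} All Kraus operators at index $j$ commute with $\bar O_j$. On an eigenvalue $x$ with $|x-\mu_j|\le\Delta$, a click leads to an output within $2\Delta$ of $\mu_j$. Failure on such an eigenvalue therefore needs a click with $|x-a_j|\le2\Delta$, or no click with $|x-a_j|>4\Delta$. Its probability is at most $e^{-\lambda\Delta}=1/(100N)$.

Let $\varrho_j$ be the unnormalised state after a first failure at $j$. By (\ref{eq:deviation}), its weight on the remaining eigenvalues is at most $16\Tr(\varrho_j(\Num+\Id))/(m\Delta^2)$. The $\varrho_j$ are disjoint branches of the final stopped state, so
\[
\sum_j\Tr\varrho_j\le\frac1{100}+\frac{16}{m\Delta^2}+\frac{32\lambda^2(s+1)}{m^2\Delta^2}<\frac1{10},
\]
where we used $m\Delta^2\ge50\ln100$. Coordinatewise medians over $\Ord(\log(2/\beta))$ independent runs reduce the failure probability to $\beta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

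\subsection{A single sub-unitary}

Put $\nu=n/\eps^2$ and $\Lambda=(\nu N)^{1/3}$. We must achieve cost $\tOrd(S\Lambda/\eps^2)$. If $\nu\ge N$, then $\sqrt N\le\Lambda$, and Lemma~\ref{lem:sparse} with zero guesses and $s=N$ suffices. Otherwise set
\[
\Delta=\frac\eps{45},\qquad L=\big\lceil(N^2/\nu)^{1/3}\big\rceil,\qquad v=\lceil\Lambda\rceil,\qquad
T=\Big\lceil\frac{72\sqrt{L\ln(2d)}}\Delta\Big\rceil .
\]
Divide the indices into $B=\lceil N/L\rceil$ intervals of length at most $L$. Then $B\le2\Lambda$, $\nu L\le2\Lambda^2$ and $T=\Ord(\Lambda)$, and in Lemma~\ref{lem:protect} we have $18\kappa\le\Delta$.

There are five sources of failure below: the choice of anchors, the two uses of Lemma~\ref{lem:sparse}, martingale deviations and implementation errors. We allow probability $\delta/5$ for each. Implementation errors, from Hamiltonian simulation and finite precision, can be made inverse polynomial per operation at polylogarithmic cost. We may therefore analyse exact operations.

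\emph{Stage 1.} Draw $v$ anchors in each interval. Apply Lemma~\ref{lem:sparse} to all anchors together, with zero guesses, $s=Bv$ and accuracy parameter $\Delta/5$. Clip the results to $[-1,1]$. We obtain $\hat\mu_j$ with $|\hat\mu_j-\mu_j|\le\Delta$ on every anchor, at cost $\tOrd(S\Lambda/\eps^2)$.

\emph{Stage 2.} Fix an interval $I$ with anchor set $A$. Run the protected readout $R=\lceil C\Delta^{-2}\ln(2N/\delta)\rceil$ times on fresh copies, where $C$ is a large constant. Write $y^r$ for the outcome of round $r$, and $z_j^r=y_j^r-\hat\mu_j\in[-3,3]$ for $j\in A$. With $\eta=\Delta/9$, round $r$ uses
\[
h_j^r=\frac{2\sinh\big(\eta\sum_{r'<r}z_j^{r'}\big)}{\Phi_r}\quad(j\in A),\qquad
\Phi_r=\sum_{j\in A}2\cosh\Big(\eta\sum_{r'<r}z_j^{r'}\Big),
\]
and $h_j^r=0$ for $j\notin A$. Clearly $\|h^r\|_1\le1$. Hoeffding's lemma, applied to the normalised exponential weights on $A\times\{\pm\}$, gives $\ln(\Phi_{r+1}/\Phi_r)\le\eta\,h^r\cdot z^r+9\eta^2/2$. Let $\bar y=\frac1R\sum_ry^r$. Summing over $r$ and using $\Phi_1\le2L$,
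\begin{equation}\label{eq:regret}
\max_{j\in A}|\bar y_j-\hat\mu_j|
\le\frac1R\sum_rh^r\cdot z^r+\frac{9\eta}2+\frac{\ln(2L)}{\eta R}
\le\frac1R\sum_rh^r\cdot z^r+\Delta .
\end{equation}
By Lemma~\ref{lem:protect}, the mean of $h^r\cdot z^r$ given the past is at most $18\kappa+\Delta\le2\Delta$. The mean of $y^r_j$ given the past is within $\Delta/9$ of $\Tr(O_j\sigma_{h^r})$. Put $\bar\sigma=\frac1R\sum_r\sigma_{h^r}$. Azuma's inequality and a union bound show that, in all intervals simultaneously,
\[
\frac1R\sum_rh^r\cdot z^r\le3\Delta,\qquad|\bar y_j-\Tr(O_j\bar\sigma)|\le\Delta\quad\text{for all }j\in I .
\]
With (\ref{eq:regret}), this gives $|\bar y_j-\mu_j|\le5\Delta$ and $|\Tr(O_j\bar\sigma)-\mu_j|\le6\Delta$ on $A$.

Now apply Lemma~\ref{lem:anchors} with tolerance $6\Delta$ and $\beta=\delta/(5B)$. It holds for all states at once, so the dependence of $\bar\sigma$ on $A$ is harmless. We conclude that $|\bar y_j-\mu_j|\le9\Delta$ for all but $b=\tOrd(\nu L/v)=\tOrd(\Lambda)$ indices of $I$. Since $\sum_IS_I=\Ord(S)$, the cost of this stage is
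\[
\tOrd\Big(R\sum_I(S+TS_I)\Big)=\tOrd\big(RS(B+T)\big)=\tOrd(S\Lambda/\eps^2).
\]

\emph{Stage 3.} Apply Lemma~\ref{lem:sparse} on fresh copies to all $N$ indices, with guesses $\bar y_j$, accuracy parameter $9\Delta$ and $s=Bb=\tOrd(\Lambda^2)$. Every output is within $45\Delta=\eps$ of $\mu_j$, and the cost is again $\tOrd(S\Lambda/\eps^2)$.

\subsection{The mixture}

We use multilevel Monte Carlo~\cite{giles}. Let $g^{(k)}=\nabla_{\bt}f_k\in[-1,1]^{\Ntot}$, so that $\nabla_{\bt}\mathcal L=\E_{k\sim\ba}\,g^{(k)}$ for any sharing of parameters. Let $X_\ell(k)$ be the estimate of $g^{(k)}$ from the algorithm above at accuracy $2^{-\ell}$, and set $X_0=0$. It has at most $N$ nonzero entries and costs $\tOrd(S(nN)^{1/3}2^{8\ell/3})$.

Put $\ell^*=\lceil\log_2(2/\eps)\rceil$. For each $\ell=1,\dots,\ell^*$, average $X_\ell(k)-X_{\ell-1}(k)$ over $m_\ell$ independent draws of $k$, using fresh runs for each draw. Output the sum of these averages.

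For the analysis, replace the output of any failed run by $g^{(k)}$. If each run has a sufficiently small inverse polynomial failure probability, this changes the final output with probability at most $\delta/2$. After the replacement, the expectations telescope to a vector within $2^{-\ell^*}\le\eps/2$ of $\nabla_{\bt}\mathcal L$. The differences at level $\ell$ have entries bounded by $3\cdot2^{-\ell}$. By Hoeffding's inequality, $m_\ell=\tOrd(4^{-\ell}/\eps^2)$ draws bring every coordinate at every level within $\eps/(2\ell^*)$ of its mean, except with probability $\delta/2$. The total cost is
\[
\sum_{\ell=1}^{\ell^*}\tOrd\big(4^{-\ell}\eps^{-2}\,S(nN)^{1/3}2^{8\ell/3}\big)=\tOrd\big(S(nN)^{1/3}\eps^{-8/3}\big).
\]
This proves Theorem~\ref{thm:upper}.\qed

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

The proof follows the adversary method~\cite{ambainis}, on a purified oracle of the kind introduced by Zhandry~\cite{zhandry}. Hiding random biases in a product distribution is borrowed from fingerprinting lower bounds~\cite{buv}. We suppose that a successful algorithm makes $Q<N^{4/3}/60$ calls, and derive a contradiction. Measurements are deferred to the end, and $o(1)$ refers to $B\to\infty$.

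\subsection{The hard circuits}

Let $L=B^2$, so that $N=BL=L^{3/2}$, and put $M=N^{12}$ and $\gamma=N^{-4}$. The circuit acts on an output qubit, a flag qubit, and a register with basis states $\ket\varnothing$ and $\ket{b,z}$ for $b\in[B]$, $z\in[M]$. This takes $\Ord(\log N)$ qubits. We encode $\ket\varnothing$ as the all-zero string, and the fixed gates act trivially on unused basis states. We call $s=(b,z)$ a \emph{site} of stage $b$.

Draw an instance as follows. The angles $\vartheta_{b,j}$, for $b\in[B]$ and $j\in[L]$, are independent and uniform in $[0,2\pi)$. Given these, each site $s=(b,z)$ independently receives two independent variables:
\begin{itemize}
\item an amplitude $u_s$, equal to $0$ with probability $1-\gamma$ and otherwise uniform in $\gamma^{-1/2}\{1,i,-1,-i\}$;
\item a label $y_s\in\{\pm1\}^L$, whose entries are independent with means $\frac12\cos\vartheta_{b,j}$.
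\end{itemize}
Let $\ket{\psi_0}=\ket\varnothing$, and for $b\in[B]$ define
\[
\ket{\psi_b}=M^{-1/2}\sum_zu_{b,z}\ket{b,z},\qquad
H_b=\ket{\psi_b}\bra{\psi_{b-1}}+\ket{\psi_{b-1}}\bra{\psi_b}.
\]
There are two kinds of fixed gate. The first is $E_b=e^{-i\tau_bH_b}$, with $\tau_1=\pi/(2N)$ and $\tau_b=\pi/(2L)$ for $b\ge2$. The second is $C_{b,j}$, which flips the flag exactly on the sites $s$ of stage $b$ with $u_s\ne0$ and $y_{s,j}=-1$.

The input is $\ket+_{\rm out}\ket0_{\rm flag}\ket\varnothing$, and the observable is $Y_{\rm out}$. Stage $b$ first applies $\pi/(2\tau_b)$ copies of $E_b$. It then applies
\[
C_{b,j}\,e^{-i\theta_{b,j}Z_{\rm out}Z_{\rm flag}/2}\,C_{b,j}\qquad\text{for }j=1,\dots,L .
\]
There are $N$ rotations and $N+(B-1)L+2N\le4N$ fixed gates.

At $\bt=0$, the derivative in $\theta_{b,j}$ is the expectation of $Z_{\rm flag}$ at that rotation. Given $\vartheta$, the quantities $\|\psi_b\|^2$ and $M^{-1}\sum_z|u_{b,z}|^2y_{b,z,j}$ have means $1$ and $\frac12\cos\vartheta_{b,j}$, and variances at most $1/(\gamma M)=N^{-8}$. By Chebyshev's inequality, all of them are within $N^{-3}$ of their means with probability $1-\Ord(1/N)$. The $\psi_b$ are mutually orthogonal, so on this event $e^{-i\pi H_b/2}\psi_{b-1}=-i\psi_b+\Ord(N^{-3})$. Every derivative is then $\frac12\cos\vartheta_{b,j}+\Ord(BN^{-3})$. Hence, with probability at least $2/3-o(1)$, the output of the algorithm satisfies
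\begin{equation}\label{eq:success}
\big|\hat g_{b,j}-\tfrac12\cos\vartheta_{b,j}\big|\le\tfrac14\qquad\text{for all }b,j .
\end{equation}

\subsection{An idealised oracle}

Regard the state of the algorithm as a vector-valued function of the instance $(\vartheta,u,y)$, with squared norm $\E\|\cdot\|^2$. Let $\mathcal K$ be the subspace of functions
\[
\Psi=\sum_{\mathcal D}\Big(\prod_{s\in\mathcal D}u_s\Big)g_{\mathcal D}(\vartheta,y_{\mathcal D}),
\qquad\text{for which}\qquad\|\Psi\|^2=\sum_{\mathcal D}\E\|g_{\mathcal D}\|^2 .
\]
Here $\mathcal D$ ranges over sets of sites, and $y_{\mathcal D}=(y_s)_{s\in\mathcal D}$. The initial state is constant, so it lies in $\mathcal K$. Let $n_s$ project onto the terms with $s\in\mathcal D$, and put $\Num_b=\sum_zn_{b,z}$ and $\Num=\sum_b\Num_b$. One may think of $\Num_b$ as the number of copies of $\psi_b$ that the algorithm has taken and not returned.

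For fixed $\vartheta$ the sites are independent. The projector onto $\mathcal K$ is then a product of single-site projectors $\Pi_s$, onto the span of $1$ and the functions $u_sg(y_s)$. Let $a_s^\dagger=\Pi_su_s\Pi_s$. Since $\E u_s=\E u_s^2=\E|u_s|^2u_s=0$ and $\E|u_s|^2=1$,
\begin{equation}\label{eq:ladder}
a_s^\dagger:\ 1\mapsto u_s,\quad u_sg\mapsto0;\qquad\qquad
a_s:\ 1\mapsto0,\quad u_sg\mapsto\E_{y_s}[\,g\mid\vartheta\,].
\end{equation}
Define $A_0=\bra\varnothing$ and $A_b=M^{-1/2}\sum_za_{b,z}\bra{b,z}$, where the bras act on the register to which the call is applied. These are contractions, by Cauchy--Schwarz. The \emph{ideal} process replaces $H_b$ by
\[
\tilde H_b=A_b^\dagger A_{b-1}+A_{b-1}^\dagger A_b .
\]
It replaces $C_{b,j}$ by $\tilde C_{b,j}$, in which the condition $u_s\ne0$ becomes $s\in\mathcal D$. Both ideal gates are unitary on $\mathcal K$.

The operator $\Num$ commutes with $\tilde C_{b,j}$, and with $\tilde H_b$ for $b\ge2$. Also $[\Num,\tilde H_1]=A_1^\dagger A_0-A_0^\dagger A_1$ is block off-diagonal, and so has norm at most one. Thus $\langle\Num\rangle\le Q\tau_1\le N$ throughout the ideal process, including during a call.

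\begin{lemma}\label{lem:ideal}
The final states of the real and ideal processes differ by $o(1)$ in norm.
\end{lemma}

\begin{proof}
Let $\Psi\in\mathcal K$, and write $\Psi_s=\bra s\Psi$. On $n_s\Psi_s$ the gates $C_{b,j}$ and $\tilde C_{b,j}$ agree, because this component vanishes when $u_s=0$. The component $(1-n_s)\Psi_s$ does not depend on $u_s$, and on it the gates differ only when $u_s\ne0$. Hence $\|(C_{b,j}-\tilde C_{b,j})\Psi\|\le2\sqrt\gamma\,\|\Psi\|=2N^{-2}\|\Psi\|$.

Next, summing over the sites of stage $b$,
\[
(\bra{\psi_b}-A_b)\Psi=M^{-1/2}\sum_s(1-\Pi_s)\bar u_s\Psi_s,\qquad
(\ket{\psi_b}-A_b^\dagger)\Psi=M^{-1/2}\sum_s\ket s\,u_sn_s\Psi .
\]
The terms of the first sum are orthogonal, since term $s$ is annihilated by $\Pi_s$ and fixed by every other $\Pi_{s'}$. The terms of the second are orthogonal because of the kets. As $|u_s|\le\gamma^{-1/2}$, the two norms are at most $N^{-4}\|\Psi\|$ and $N^{-4}\|\Num_b^{1/2}\Psi\|$ respectively. Both differences vanish for $b=0$. For $b\ne b'$, write
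\[
\ket{\psi_b}\bra{\psi_{b'}}-A_b^\dagger A_{b'}
=\ket{\psi_b}(\bra{\psi_{b'}}-A_{b'})+(\ket{\psi_b}-A_b^\dagger)A_{b'} .
\]
We always have $\|\psi_b\|\le N^2$, and $A_{b'}$ commutes with $\Num_b$. Therefore
\[
\|(H_b-\tilde H_b)\Psi\|\le2N^{-2}\|\Psi\|+2N^{-4}\|\Num^{1/2}\Psi\| .
\]
A call in superposition is a direct sum over the choice of gate, so the same bounds hold for it up to constants. By Duhamel's formula and $\langle\Num\rangle\le N$, real and ideal calls differ by $\Ord(N^{-2})$ on every state of the ideal process. Summing over the $Q$ calls gives $\Ord(N^{-2/3})$.
\end{proof}

\subsection{Progress per call}

Let $\nabla_b:\mathcal K\to\mathcal K\otimes\mathbb C^L$ differentiate each $g_{\mathcal D}$ in $\vartheta_b=(\vartheta_{b,1},\dots,\vartheta_{b,L})$, holding $y_{\mathcal D}$ fixed. The label probabilities are smooth and strictly positive. Hence $\nabla_b$ is a closed operator on the periodic functions with one square-integrable derivative in $\vartheta_b$, and all ideal operations preserve this domain. Define the bounded operators
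\[
\Gamma_b=\big(\Id+\nabla_b^\dagger\nabla_b/L\big)^{-1},\qquad
\mathcal P=\sum_{b=1}^B(\Id-\Gamma_b+\Num_b).
\]
The term $\Id-\Gamma_b$ measures how sharply the state depends on $\vartheta_b$. Initially $\langle\mathcal P\rangle=0$.

\begin{lemma}\label{lem:progress}
In the ideal process, each call changes $\langle\mathcal P\rangle$ by at most $\pi/N$, and other operations leave it unchanged.
\end{lemma}

\begin{proof}
The algorithm's own unitaries and the gates $\tilde C_{b,j}$ commute with every $\nabla_{b'}$ and $\Num_{b'}$, and hence with $\mathcal P$. By (\ref{eq:ladder}), $\nabla_b$ also commutes with every $a_s^\dagger$, and with $a_s$ for sites outside stage $b$. For a site in stage $b$,
\[
[\partial_{\vartheta_{b,j}},a_s](u_sg)=\E_{y_s}[\,\ell_jg\mid\vartheta\,],\qquad
\ell_j=\partial_{\vartheta_{b,j}}\ln\Pr(y_s\mid\vartheta).
\]
Given $\vartheta$, the scores $\ell_j$ are independent and centred, with variances $\sin^2\vartheta_{b,j}/(3+\sin^2\vartheta_{b,j})\le1/4$. Bessel's inequality gives $\|[\nabla_b,a_s]\|\le1/2$, with no dependence on $L$. By Cauchy--Schwarz, $\|[\nabla_b,A_b]\|\le1/2$ as well. So $X=[\nabla_b,\tilde H_c]$ has norm at most $1/2$ if $b\in\{c-1,c\}$, and vanishes otherwise.

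For unit vectors $\xi',\zeta'\in\mathcal K$, let $\xi=\Gamma_b\xi'$ and $\zeta=\Gamma_b\zeta'$. Then
\[
\langle\xi',[\tilde H_c,\Gamma_b]\zeta'\rangle
=\frac{\langle\nabla_b\xi,\nabla_b\tilde H_c\zeta\rangle-\langle\nabla_b\tilde H_c\xi,\nabla_b\zeta\rangle}L
=\frac{\langle\nabla_b\xi,X\zeta\rangle-\langle X\xi,\nabla_b\zeta\rangle}L .
\]
The spectral theorem gives $\|\Gamma_b\|\le1$ and $\|\nabla_b\Gamma_b\|\le\sqrt L/2$. Therefore $\|[\tilde H_c,\Gamma_b]\|\le\|X\|/\sqrt L$. Including the commutators with $\Num$ found above,
\[
\tau_1\|[\tilde H_1,\mathcal P]\|\le\frac\pi{2N}\Big(1+\frac1{2\sqrt L}\Big),\qquad
\tau_c\|[\tilde H_c,\mathcal P]\|\le\frac\pi{2L}\cdot\frac1{\sqrt L}=\frac\pi{2N}\quad(c\ge2).
\]
Conjugation by $e^{\pm i\tau_c\tilde H_c}$ thus changes $\mathcal P$ by at most $\pi/N$ in norm. The same holds for a direct sum over the choice of gate.
\end{proof}

\subsection{Progress required for success}

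Fix $b$. On the subspace $\Num_b=0$, no label of stage $b$ appears, so the weights in the norm do not depend on $\vartheta_b$. There $\nabla_b^\dagger\nabla_b$ acts on the Fourier mode $e^{i\boldsymbol m\cdot\vartheta_b}$ as $|\boldsymbol m|^2$. Let $\Pi_b^{\rm low}$ project onto the part of this subspace with $|\boldsymbol m|^2\le L/8$. Since $\Gamma_b$ commutes with $\Num_b$,
\begin{equation}\label{eq:gap}
\Id-\Gamma_b+\Num_b\succeq\tfrac19(\Id-\Pi_b^{\rm low}).
\end{equation}

Low frequencies cannot locate $\vartheta_b$, by an uncertainty argument in the style of Donoho and Stark~\cite{donoho}. The number of $\boldsymbol m\in\mathbb Z^L$ with $|\boldsymbol m|^2\le L/8$ is at most
\[
e^{L/4}\Big(\sum_{t\in\mathbb Z}e^{-2t^2}\Big)^L\le1.7^L .
\]
By Cauchy--Schwarz, a function with only these frequencies has pointwise squared norm at most $1.7^L$ times its average over $\vartheta_b$. On the other hand, the cosine of a uniform angle lies in a given interval of length one with probability at most $1/2$. For each fixed output, the set of $\vartheta_b$ compatible with (\ref{eq:success}) therefore has probability at most $2^{-L}$. If $\Pi_b^{\rm ok}$ projects onto the event that (\ref{eq:success}) holds at stage $b$, then
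\[
\|\Pi_b^{\rm ok}\Pi_b^{\rm low}\|^2\le0.85^L .
\]

Let $\Psi$ be the final ideal state. By (\ref{eq:success}) and Lemma~\ref{lem:ideal}, $\|\Pi_b^{\rm ok}\Psi\|\ge\sqrt{2/3}-o(1)$. Hence $\|(\Id-\Pi_b^{\rm low})\Psi\|^2\ge1/2$ for every $b$ once $B$ is large. Summing (\ref{eq:gap}) over $b$ gives $\langle\mathcal P\rangle\ge B/18$. Lemma~\ref{lem:progress} now implies
\[
Q\ge\frac{NB}{18\pi}>\frac{N^{4/3}}{60},
\]
which is the desired contradiction.\qed

\end{document}
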